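\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\der}{\mathrm{d}}
\newcommand{\la}{\lambda}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Differential equations and osculating quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}
Ted Newman proposed to recover a conformal metric from its null
hypersurfaces. This led him to pairs of PDEs $z_{xx}=R$, $z_{yy}=T$.
Hill and Nurowski \cite{hn} studied these pairs as para-CR structures.
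Their main theorem \cite[Theorem 8.2]{hn} says that the metricity
conditions $J_1\equiv J_2\equiv0$ are contact invariant, and that they
give the solution space a contact invariant conformal metric. Its proof
runs through two loops of Cartan's equivalence method, done by computer.

The idea of the proof given here is to linearize the PDEs at one
solution. The result is a surface in projective $3$-space, and a
conformal metric is a quadric containing it. The metricity conditions
say that at every point some quadric fits the surface unusually well.
Differentiating this moving quadric shows that the fit can be improved
twice, and then that the quadric does not move. The only calculation is
one Taylor expansion to order three, and both signatures are treated
together.

One correction is unavoidable. If $R_sT_s\equiv4$ on an open set, the
statement printed in \cite{hn} is \emph{false} (Example \ref{ex}), and a
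third condition $J_3\equiv0$ is needed. Theorem \ref{main} gives the
printed statement in all other cases, the corrected statement in this
one, and the converse.

The proof occupies Sections \ref{s2}--\ref{s41}, and its heart is Section
\ref{s32}. In Section \ref{s5}, a supplement, we also prove by hand the
classification of Weyl geometries \cite[Theorem 7.10]{hn}. Everything is
smooth and local, and a conformal class is a metric up to a nowhere
vanishing factor.

\section{From pairs of PDEs to surfaces}\label{s2}
\subsection{The flat model}
The equations $z_{xx}=z_{yy}=0$ have the solutions
$z=a_0+a_1x+a_2y+a_3xy$. Differentiating with respect to the constants we
get the covector
$$\la=\der a_0+x\,\der a_1+y\,\der a_2+xy\,\der a_3$$
on the solution space. As $(x,y)$ varies, its direction $[1:x:y:xy]$
moves on a quadric. This is the quadric of null covectors of the metric
$\der a_0\der a_3-\der a_1\der a_2$.

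\subsection{The general pair}
Write $p=z_x$, $q=z_y$, $s=z_{xy}$, and consider
\begin{equation}\label{pde}
z_{xx}=R(x,y,z,p,q,s)\qquad\&\qquad z_{yy}=T(x,y,z,p,q,s).
\end{equation}
We abbreviate
$$r=R_s,\qquad t=T_s,$$
and always assume $1-rt\neq0$. Then the implicit formulae
\begin{align*}
D_x&=\partial_x+p\partial_z+R\partial_p+s\partial_q+(D_yR)\partial_s,\\
D_y&=\partial_y+q\partial_z+s\partial_p+T\partial_q+(D_xT)\partial_s
\end{align*}
determine two vector fields on the space $\cJ$ with coordinates
$(x,y,z,p,q,s)$. We also always assume $D_x^2T=D_y^2R$, which says that
they commute. Their annihilator has the basis
\begin{align*}
\la&=\der z-p\,\der x-q\,\der y,&\nu_1&=\der p-R\,\der x-s\,\der y,\\
\nu_2&=\der q-s\,\der x-T\,\der y,&\nu_3&=\der s-D_yR\,\der x-D_xT\,\der y.
\end{align*}

By the Frobenius theorem we may take $\cJ=U\times\cS$, where
$U\subset\bbR^2$ is connected and $\cS$ is the $4$-dimensional
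\emph{solution space}. In the coordinates $(x,y,a)$, $a\in\cS$, we have
$D_x=\partial_x$, $D_y=\partial_y$, and $z=\psi(x,y,a)$ is the general
solution. Hence
$$\la=\der_a\psi,\qquad\nu_1=\la_x,\qquad\nu_2=\la_y,\qquad\nu_3=\la_{xy}.$$
For fixed $a$, then, $\la$ is a map from $U$ to the \emph{fixed} vector
space $V=\mathrm{T}^*_a\cS$, and $(\la,\la_x,\la_y,\la_{xy})$ is a basis of
$V$ at each point of $U$. Applying $\der_a$ to (\ref{pde}) gives
\begin{equation}\label{lin}
\begin{aligned}
\la_{xx}&=R_z\la+R_p\la_x+R_q\la_y+r\la_{xy},\\
\la_{yy}&=T_z\la+T_p\la_x+T_q\la_y+t\la_{xy}.
\end{aligned}
\end{equation}
As in the null surface formulation of general relativity \cite{fkn}, we
look for a conformal class on $\cS$ in which all the covectors
$\la(x,y,a)$ are null. In other words, we look for a nondegenerate
quadratic form on $V$ which vanishes on the surface $\la(U)$.

\subsection{The metricity conditions}
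Introduce a quadratic and a cubic form in two variables $(\xi,\eta)$:
$$h=r\xi^2+2\xi\eta+t\eta^2,\qquad
F=F_0\xi^3+F_1\xi^2\eta+F_2\xi\eta^2+F_3\eta^3,$$
where
\begin{align*}
F_0&=D_xr-2(rR_p+R_q),&F_1&=D_yr-2(R_p+tR_q),\\
F_2&=D_xt-2(rT_p+T_q),&F_3&=D_yt-2(T_p+tT_q).
\end{align*}
The form $h$ is nondegenerate, since $rt\neq1$. Put
\begin{align*}
J_1&=(rt-4)F_0+2rF_1-r^2F_2,\\
J_2&=(rt-4)F_3+2tF_2-t^2F_1,\\
J_3&=2tF_0-rtF_1+r^2F_3.
\end{align*}
The first two are the functions of \cite{hn}. Indeed, multiplying out,
\begin{align*}
J_1={}&(rt-4)D_xr+r(2D_yr-rD_xt)\\
&+(8-6rt)R_q+(4r-2r^2t)R_p+2r^2T_q+2r^3T_p,
\end{align*}
and $J_2$ arises from this by the exchange
$(x,p,R,r)\leftrightarrow(y,q,T,t)$.

\begin{lemma}\label{minors}
At any point of $\cJ$, $h$ divides $F$ if and only if $J_1=J_2=J_3=0$.
Where $rt\neq4$, the equations $J_1=J_2=0$ suffice.
\end{lemma}
\begin{proof}
Divisibility means that $F$ is a combination of $\xi h$ and $\eta h$,
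i.e.\ that
$$\begin{pmatrix}r&2&t&0\\0&r&2&t\\F_0&F_1&F_2&F_3\end{pmatrix}$$
has rank two. Its minors on the columns $123$, $234$, $124$ are $-J_1$,
$-J_2$, $J_3$, which proves necessity. If $rt\neq4$, columns $2,3$ are
independent, and $J_1=J_2=0$ puts the other two in their span. If $rt=4$,
columns $1,2$ are independent, and $J_1=J_3=0$ does the same.
\end{proof}

\section{Osculating quadrics}
\subsection{The cubic term}
In this section $a$ is fixed. For $u\in U$, let $W_j(u)$ be the space of
quadratic forms $Q$ on $V$ such that
$$Q\big(\la(u+\zeta)\big)=O(|\zeta|^j),\qquad\zeta=(\xi,\eta).$$
For $Q\in W_j(u)$, let $\sigma_j(Q)$ be the term of degree $j$ in the
Taylor expansion of this function. Thus $W_{j+1}$ is the kernel of
$\sigma_j$. Let $X_0,X_1,X_2,X_3$ be the linear coordinates on $V$ given
by the basis $(\la,\la_x,\la_y,\la_{xy})$ at $u$.

\begin{lemma}\label{cubic}
The space $W_3(u)$ has the basis
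$$Q_0=2X_0X_3-h(X_1,X_2),\qquad X_1X_3,\qquad X_2X_3,\qquad X_3^2.$$
The last three forms have the leading terms $\frac12\xi h$,
$\frac12\eta h$, $\frac14h^2$, and
\begin{equation}\label{s3}
3\sigma_3(Q_0)=F+(k_1\xi+k_2\eta)h,
\end{equation}
where $k_1=X_3(\la_{xxy})$ and $k_2=X_3(\la_{xyy})$.
\end{lemma}
\begin{proof}
By Taylor's formula and (\ref{lin}), the coordinates of $\la(u+\zeta)$ are
\begin{align*}
X_0&=1+O(|\zeta|^2),&X_1&=\xi+\tfrac12(R_p\xi^2+T_p\eta^2)+O(|\zeta|^3),\\
X_3&=\tfrac12h+\tfrac16k+O(|\zeta|^4),&
X_2&=\eta+\tfrac12(R_q\xi^2+T_q\eta^2)+O(|\zeta|^3).
\end{align*}
Here $k=k_0\xi^3+3k_1\xi^2\eta+3k_2\xi\eta^2+k_3\eta^3$, with
$k_0=X_3(\la_{xxx})$ and $k_3=X_3(\la_{yyy})$. So the four listed forms
lie in $W_3$, and the last three have the stated leading terms. The six
quadratic monomials in $X_0,X_1,X_2$ complete them to a basis of all
quadratic forms. These monomials have the independent leading terms
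$1,\xi,\eta,\xi^2,\xi\eta,\eta^2$, so the four forms span $W_3$.

The same expansions give $\sigma_3(Q_0)=\frac13k-E$, where
$$E=(rR_p+R_q)\xi^3+(R_p+tR_q)\xi^2\eta+(rT_p+T_q)\xi\eta^2+(T_p+tT_q)\eta^3$$
is the cubic term of $h(X_1,X_2)$. Differentiating (\ref{lin}) once and
applying $X_3$ we find
\begin{align*}
k_0-rk_1&=D_xr+rR_p+R_q,&k_1-rk_2&=D_yr+R_p+tR_q,\\
k_2-tk_1&=D_xt+rT_p+T_q,&k_3-tk_2&=D_yt+T_p+tT_q.
\end{align*}
The left hand sides are the coefficients of $k-(k_1\xi+k_2\eta)h$, and the
right hand sides are those of $F+3E$. This is (\ref{s3}).
\end{proof}

\subsection{Raising the order of contact}\label{s32}
We now let $u$ move, and use two elementary facts.

\begin{lemma}\label{diff}
Let $Q_u\in W_j(u)$ depend smoothly on $u=(x,y)$. Then $\partial_xQ$ and
$\partial_yQ$ lie in $W_{j-1}$, and
$$\sigma_{j-1}(\partial_xQ)=-\partial_\xi\sigma_j(Q),\qquad
\sigma_{j-1}(\partial_yQ)=-\partial_\eta\sigma_j(Q).$$
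\end{lemma}
\begin{proof}
Put $f(u,\zeta)=Q_u(\la(u+\zeta))$. By the chain rule,
$(\partial_xQ_u)(\la(u+\zeta))=f_x-f_\xi$. The Taylor coefficients of $f$
in $\zeta$ of degree less than $j$ vanish for all $u$, so
$f_x=O(|\zeta|^j)$. The same argument applies to $y$.
\end{proof}

\begin{lemma}\label{alg}
Let $P(\xi,\eta)$ be a homogeneous polynomial of positive degree, and let
$m\geq1$. If $h^m$ divides $P_\xi$ and $P_\eta$, then $h^{m+1}$ divides $P$.
\end{lemma}
\begin{proof}
After a complex linear change of variables, $h=\xi\eta$. Suppose that $P$
contains a monomial $\xi^i\eta^j$ with $i\leq m$. Then $\xi^m$ fails to
divide $P_\xi$ if $i>0$, and fails to divide $P_\eta$ if $i=0$. So $i>m$
for every monomial of $P$, and likewise $j>m$.
\end{proof}

We arrive at the following proposition.

\begin{proposition}\label{quadric}
A nonzero quadratic form vanishing on $\la(U)$ exists if and only if $h$
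divides $F$ at every point of $U$. It is then unique up to a factor, and
at every $u$ it is a multiple of
\begin{equation}\label{Q}
Q_2=2X_3\big(X_0-\alpha X_1-\beta X_2-\tfrac12\gamma X_3\big)-h(X_1,X_2),
\end{equation}
for certain smooth functions $\alpha,\beta,\gamma$.
\end{proposition}
\begin{proof}
By Lemma \ref{cubic}, no nonzero combination of $X_1X_3$, $X_2X_3$, $X_3^2$
lies in $W_5$. Hence $\dim W_5\leq1$, and a nonzero element of $W_5$ has a
nonzero coefficient at $Q_0$. Its cubic term vanishes, so by (\ref{s3}) it
can exist only if $h$ divides $F$. A form vanishing on $\la(U)$ lies in
every $W_5(u)$. This proves necessity and uniqueness.

Conversely, let $h$ divide $F$ everywhere. By Lemma \ref{cubic}, $h$
divides $\sigma_3$ of \emph{every} element of $W_3$. Write
$\sigma_3(Q_0)=(\alpha\xi+\beta\eta)h$. Then
$$Q_1=Q_0-2X_3(\alpha X_1+\beta X_2)\in W_4.$$
Here and below, quotients by $h$ are smooth in $u$ and in any parameters,
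because multiplication by $h$ is an injective linear map.

By Lemma \ref{diff}, both partial derivatives of $\sigma_4(Q_1)$ are
divisible by $h$. By Lemma \ref{alg}, $\sigma_4(Q_1)=\frac14\gamma h^2$ for
some function $\gamma$. Therefore
$$Q_2=Q_1-\gamma X_3^2\in W_5.$$

The space $W_4$ is spanned by $Q_2$ and $X_3^2$, so $h^2$ divides
$\sigma_4$ of \emph{every} element of $W_4$. The same two lemmas now show
that $h^3$ divides $\sigma_5(Q_2)$. A quintic divisible by a sextic is
zero, so
$$Q_2\in W_6.$$

By Lemma \ref{diff} once more, $\partial_xQ_2$ and $\partial_yQ_2$ lie in
$W_5=\bbR Q_2$. Thus the line $\bbR Q_2$ does not depend on $u$. A fixed
generator of it lies in every $W_5(u)$, and so vanishes at every $\la(u)$.
\end{proof}

\begin{remark}
Proposition \ref{quadric} is a version of the classical theorem of
Maschke, Pick and Berwald. The usual proof \cite[Theorem II.4.5]{ns} also
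shows that an osculating quadric is constant, by means of the affine
normal and the Codazzi equations. Lemmas \ref{diff} and \ref{alg} replace
that apparatus. Lemma \ref{diff} is Cartan's prolongation property of
fundamental forms (see \cite{gh}) for the Veronese image of the surface,
and Landsberg \cite{lan} studied osculating quadrics through these forms.
The link between linear systems such as (\ref{lin}) and surfaces goes back
to Wilczynski. The form $h$ and the condition for a quadric are discussed
by Sasaki and Yoshida \cite{sy}.
\end{remark}

\section{Conformal metrics on the solution space}
\subsection{Existence and contact invariance}\label{s41}
Letting $a$ vary we obtain the main theorem.

\begin{theorem}\label{main}
Let the pair (\ref{pde}) satisfy $D_x^2T=D_y^2R$ and $1-R_sT_s\neq0$.
Consider the condition
\begin{equation}\label{M}
J_1\equiv J_2\equiv J_3\equiv0.
\end{equation}
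\begin{enumerate}
\item Unless $R_sT_s\equiv4$ on some nonempty open set, (\ref{M}) is
equivalent to $J_1\equiv J_2\equiv0$.
\item Condition (\ref{M}) holds if and only if the solution space has a
conformal class $[g]$ in which all the covectors $\la$ are null. This
class is unique.
\item The signature of $[g]$ is split if $1-R_sT_s>0$, and Lorentzian if
$1-R_sT_s<0$.
\item Contact transformations preserve both (\ref{M}) and $[g]$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $J_1\equiv J_2\equiv0$, Lemma \ref{minors} gives $J_3=0$ on the
dense set $rt\neq4$, hence everywhere.

(2) Necessity and uniqueness follow from Lemma \ref{minors} and
Proposition \ref{quadric}. If (\ref{M}) holds, evaluate (\ref{Q}) at one
fixed $u$. This gives a quadratic form on $\mathrm{T}_a^*\cS$ which is smooth
in $a$ and vanishes on all $\la(x,y,a)$. It is the direct sum of a
hyperbolic plane and $-h$, so it is nondegenerate. Let $g$ be its inverse.

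(3) The form $h$ is indefinite if $1-rt>0$, and definite if $1-rt<0$.

(4) A contact transformation between two pairs prolongs to a local
diffeomorphism $\Phi:\cJ\to\bar{\cJ}$ which takes solutions to solutions and
satisfies $\Phi^*\bar\la=f\la$, with $f\neq0$. So $\Phi$ descends to a
local diffeomorphism $\cS\to\bar{\cS}$, under which the directions of the
covectors $\la$ correspond to those of the covectors $\bar\la$. By (2),
these directions alone decide whether (\ref{M}) holds, and determine $[g]$.
\end{proof}

\begin{remark}
The metric of \cite{hn} is $2(\theta^1\theta^2+\theta^3\theta^4)$, with
$\theta^4$ a multiple of $\la$. By uniqueness its class is our $[g]$. For
complex conjugate independent variables the construction is due to
Frittelli, Kozameh and Newman \cite{fkn}; see \cite{fkan} for the role of
contact transformations. In \cite{fkn,gknp} one solves an overdetermined
system for the components of the metric, and must then account for the
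remaining equations. Section \ref{s32} takes the place of that work.

Reading metricity as a projective property of a cone also has
precedents. Holland and Sparling \cite{hs} did this for third order ODEs.
Makhmali \cite[Proposition 2.12]{mak} showed that a causal structure with
vanishing Fubini cubic form is conformal.
\end{remark}

\subsection{An explicit representative}
No formula for $\gamma$ was needed above, but one is easily found. It
gives a single expression for $g$, in place of the two in
\cite[Proposition 8.3]{hn}, which require $rt\neq4$ and $rt\neq0$
respectively.

\begin{proposition}
Assume (\ref{M}) and write $F=(f_1\xi+f_2\eta)h$. Then $[g]$ is
represented on $\cJ$ by
$$g=(1-rt)\,\la\,(2\nu_3+\gamma\la)+t\,\omega_1^2-2\,\omega_1\omega_2+r\,\omega_2^2,$$
where $\omega_1=\nu_1+\alpha\la$, $\omega_2=\nu_2+\beta\la$, and
\begin{gather*}
3\alpha=f_1+(D_yR)_s,\qquad3\beta=f_2+(D_xT)_s,\\
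\gamma=D_y\alpha-\alpha\beta-r(D_xT)_p-(D_xT)_q.
\end{gather*}
\end{proposition}
\begin{proof}
The displayed $g$ is $1-rt$ times the inverse of (\ref{Q}). Put $B=D_xT$,
so that
$$\la_{xyy}=\der_aB=B_z\la+B_p\la_x+B_q\la_y+B_s\la_{xy}.$$
Thus $k_2=B_s$, and similarly $k_1=(D_yR)_s$. Now (\ref{s3}) gives $\alpha$
and $\beta$. Choose $\Omega\neq0$ so that $\Omega Q_2$ is independent of
$u$, and let $\langle\,,\rangle$ be its polarization. Differentiating
$\langle\la,\la_{xy}\rangle=\Omega$ and
$\langle\la_x,\la_{xy}\rangle=-\alpha\Omega$ with respect to $y$ we get
$$\Omega_y=(B_s-\beta)\Omega,\qquad
(\alpha\Omega)_y=(\gamma+rB_p+B_q+\alpha B_s)\Omega.$$
Eliminating $\Omega$ gives $\gamma$.
\end{proof}

\subsection{Branch $R_sT_s\equiv4$}
In this branch the condition $J_3\equiv0$ cannot be dropped.

\begin{example}\label{ex}
Consider
$$z_{xx}=2z_{xy}+z_x\qquad\&\qquad z_{yy}=2z_{xy}+z_y.$$
Here $1-R_sT_s=-3$ and $D_yR=D_xT=-s$, so $D_x^2T=D_y^2R=s$. The general
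solution is
$$z=a_0+a_1e^x+a_2e^y+a_3e^{-x-y}.$$
We have $(F_0,F_1,F_2,F_3)=(-4,-2,-2,-4)$. Hence $J_1=J_2=0$, while
$J_3=-24$.

The point transformation $\bar x=x$, $\bar y=y-x$ turns this pair into
$$z_{\bar x\bar x}=2z_{\bar x\bar y}+z_{\bar x}-2z_{\bar y}\qquad\&\qquad
z_{\bar y\bar y}=\tfrac23z_{\bar x\bar y}+\tfrac13z_{\bar y},$$
as one checks on the solutions $1$, $e^{\bar x}$, $e^{\bar x+\bar y}$,
$e^{-2\bar x-\bar y}$. For the new pair $J_1=\frac{16}3$. So
$J_1\equiv J_2\equiv0$ alone is \emph{not} an invariant condition.

Nor does the solution space have any invariant conformal class. The
translations of $(x,y)$ are symmetries fixing the solution $a=0$, and they
act on the ten monomials $\der a_i\der a_j$ by ten distinct characters. A
quadratic form at $a=0$ which they preserve up to scale is therefore a
multiple of one monomial, and is degenerate.
\end{example}

\begin{remark}
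The determinant in the proof of \cite[Theorem 7.5]{hn} contains the factor
$3+w^2$, where $w^2=1-R_sT_s$. This factor is nonzero in split signature.
The exceptional branch is lost when that calculation is carried over to
imaginary $w$.
\end{remark}

\section{Point transformations and Weyl geometry}\label{s5}
\subsection{Totally geodesic null hypersurfaces}
Every point $(x,y,z)$ defines a hypersurface
$\Sigma=\{a\in\cS\mid\psi(x,y,a)=z\}$, with conormal $\la$. In \cite{hn} a
pair is said to define a Weyl geometry if its lifted para-CR forms satisfy
Cartan's structure equations for a Weyl connection on $\cS$. There
$(\theta^1,\dots,\theta^4)$ is a null coframe with $\theta^4$ a multiple of
$\la$, and $\theta^4,\Omega_2,\Omega_3$ have the same span as
$\der x,\der y,\der z$. The forms $\Omega_2,\Omega_3$ are the two
connection forms which measure the turning of the line $\bbR\theta^4$. So
the requirement is that the conormal line of each $\Sigma$ be null, and
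parallel along $\Sigma$. We use it in this form.

\begin{definition}
The pair (\ref{pde}) \emph{defines the Weyl geometry} $([g],\nabla)$ on
$\cS$ if every $\Sigma$ is null for $[g]$ and totally geodesic for $\nabla$.
\end{definition}

\begin{lemma}\label{dict}
A pair defines at most one split signature Weyl geometry. For pairs which
define one, local point equivalences correspond to local isomorphisms of
the Weyl geometries which match the directions of $\la$ at the base points.
\end{lemma}
\begin{proof}
The class $[g]$ is unique by Theorem \ref{main}. Two Weyl connections for
it differ by $g(\Upsilon,X)Y+g(\Upsilon,Y)X-g(X,Y)\Upsilon$, for some
vector field $\Upsilon$. Taking $X,Y$ tangent to $\Sigma$ with
$g(X,Y)\neq0$ gives $\la(\Upsilon)=0$. The covectors $\la$ span $V$, so
$\Upsilon=0$. A point equivalence matches the hypersurfaces $\Sigma$, and
hence the Weyl geometries.

Conversely, since $\la,\la_x,\la_y$ are independent, $[\la]$ identifies
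$\cJ$ locally with the bundle of null codirections over $\cS$. Solutions
become the fibres. The fibres of $\cJ\to\bbR^3_{xyz}$ become the conormal
lifts of the $\Sigma$, whose tangent spaces are the horizontal lifts of
$\ker\la$. So an isomorphism of Weyl geometries lifts to a map preserving
both foliations. The lift descends to a transformation of $(x,y,z)$ taking
graphs of solutions to graphs of solutions.
\end{proof}

\begin{lemma}\label{const}
If a pair defines a split signature Weyl geometry, then $\nabla$ is locally
the Levi-Civita connection of a constant curvature metric in $[g]$.
\end{lemma}
\begin{proof}
Write the curvature at $a$ as
$$g(\mathcal R(Y,Z)X,W)=\langle K(X\wedge W),Y\wedge Z\rangle+\phi(Y,Z)g(X,W),$$
with an endomorphism $K$ of $\Lambda^2\mathrm{T}_a\cS$ and a $2$-form $\phi$.
Let $n$ be normal to some $\Sigma$. As $\Sigma$ is totally geodesic,
$g(\mathcal R(Y,Z)X,n)=0$ for all $X,Y,Z\perp n$. Equivalently,
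$$K(X\wedge n)\in n\wedge\mathrm{T}_a\cS\qquad\text{for }X\perp n.$$
This analytic condition holds on an open part of the connected quadric of
null directions, so it holds for all null $n$.

If $m,n$ span a totally null plane, applying it to both vectors shows that
$m\wedge n$ is an eigenvector of $K$. Such bivectors fill the null cones of
the $3$-dimensional spaces $\Lambda^\pm$ of self-dual and anti-self-dual
bivectors. Each cone contains four vectors any three of which are
independent. So $K$ is scalar on each $\Lambda^\pm$, that is, $K=c+c'*$.

Now insert distinct vectors $X,Y,Z$ of an orthonormal basis in the first
Bianchi identity. Taking for $W$ the fourth vector gives $c'=0$, and taking
$W=X$ gives $\phi=0$. Since $\phi=0$, the connection locally preserves a
metric in $[g]$. Since $K$ is scalar, this metric has constant curvature
by Schur's lemma.
\end{proof}

\subsection{The two models}
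Put $N(a)=a_0a_1+a_2a_3$ and $\Delta=z+xp-yq$. For $\kappa\in\bbR$ consider
the pair, found in \cite{hn},
\begin{equation}\label{model}
z_{xx}=-\frac{2yps}{\Delta}\qquad\&\qquad
z_{yy}=-\frac{2s\,(\kappa+xz-xyq)}{y\Delta},
\end{equation}
and the function $z=\psi(x,y,a)$ determined by
\begin{equation}\label{sol}
\Psi:=y\big(1-\kappa N(a)\big)+y^2a_0-(\kappa+xz)a_1+yz\,a_2+xy\,a_3=0.
\end{equation}
We work where $y\Delta(1+\kappa N)(1-R_sT_s)\neq0$ and
$a\mapsto(\psi,\psi_x,\psi_y,\psi_{xy})$ is a local diffeomorphism. This
includes the points with $a=(0,0,1,0)$ and $y\neq0$. There $\psi\equiv-1$,
$R_s=0$, and $\la$ has the components $(-y,(\kappa-x)/y,1,\kappa-x)$.

\begin{theorem}
The pair (\ref{model}) has the general solution (\ref{sol}), and defines the
Weyl geometry given by
$$g_\kappa=\frac{2(\der a_0\der a_1+\der a_2\der a_3)}{(1+\kappa N(a))^2}$$
and its Levi-Civita connection. Every pair defining a split signature Weyl
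geometry is locally point equivalent to (\ref{model}) for exactly one of
the values $\kappa=0,1$. The pair with $\kappa=0$ is equivalent to
$z_{xx}=z_{yy}=0$, and its local symmetry group is the $11$-dimensional
$\bbR^4\rtimes\mathbf{CO}(2,2)$. The pairs with $\kappa\neq0$ are all
equivalent, and their local symmetry group is $\mathbf{SO}(2,3)$, acting by
isometries of $g_\kappa$.
\end{theorem}
\begin{proof}
Put $w=a_2y-a_1x$ and substitute $z=\psi$ in $\Psi$. The vanishing of the
total derivatives $\Psi_{xx}$, $\Psi_{yy}$, $y\Psi_{xy}-\Psi_x$ and
$y\Psi_y-\Psi$ reads
\begin{align*}
wz_{xx}&=2a_1p,&wz_{yy}&=-2(a_0+a_2q),\\
yws&=-a_1\Delta,&y^2(a_0+a_2q)&=-a_1(\kappa+xz-xyq).
\end{align*}
These equations give (\ref{model}).

The vector $b=(y^2,-\kappa-xz,yz,xy)$ of coefficients in (\ref{sol}) has
$N(b)=-\kappa y^2$. So for $\kappa=0$ each $\Sigma$ is an affine null
hyperplane. For $\kappa\neq0$, the stereographic projection
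$$v=\frac{a}{1+\kappa N(a)},\qquad\tau=\frac{1-\kappa N(a)}{1+\kappa N(a)}$$
identifies $g_\kappa$ with the metric induced on the quadric
$2N(v)+\tau^2/(2\kappa)=1/(2\kappa)$ by the quadratic form on the left.
Then $\Sigma$ is cut out by the linear hyperplane $y\tau+\sum b_iv_i=0$,
whose conormal has square $2N(b)+2\kappa y^2=0$. In both cases $\Sigma$ is
null and totally geodesic, and $g_\kappa$ has constant curvature $2\kappa$.

Now take any pair defining a split signature Weyl geometry. Multiplying the
metric of Lemma \ref{const} by a nonzero constant, of either sign, we make
its curvature $0$ or $2$. It is then locally isometric to $g_0$ or $g_1$.
The differential of the isometry at one point can be any linear isometry,
so by Witt's theorem it can match any two null codirections. Lemma
\ref{dict} gives the point equivalence. The value $\kappa=0$ occurs exactly
when $\nabla$ is flat, as it is for $z_{xx}=z_{yy}=0$.

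By the same lemma, the point symmetries of (\ref{model}) are the local
homotheties of $g_\kappa$. For $\kappa\neq0$ a homothety must preserve the
curvature, and so is an isometry. This gives the two groups.
\end{proof}

\end{document}
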